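\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\quot}{/\!\!/}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tdeg}{tdeg}
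\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Char}{char}

\begin{document}
\title[Dimension Theory and Images of Quotient Morphisms]{Dimension Theory and Images of Quotient Morphisms for Algebraic Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z=X\quot G$ be the spectrum of the ring of invariants of an algebraic group acting on a normal affine variety. \name{Dufresne} and \name{Kraft} showed that $Z$ is algebraic outside a subset of codimension at least two, and that dimension and codimension add up to $\dim Z$ along the image of the quotient morphism. We put these results into sharp form. The non-algebraic locus has dimension at most $\dim Z-3$, and we determine exactly which subsets of $Z$ are images of quotient morphisms.

Outside these images the dimension formula can fail. For every $n\geq3$ and in every characteristic we construct a free action of the additive group on a smooth affine variety whose quotient has dimension $n$ and contains a closed point of codimension two. Hence rings of invariants need not be catenary, and some quotients admit no surjective quotient morphism. In characteristic zero the dimension formula fails even for a linear representation of a vector group.
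\end{abstract}

\maketitle

\section{Introduction}
The invariants of an algebraic group $G$ acting on a normal affine variety $X$ define the quotient morphism
$$
\pi\colon X\to Z=X\quot G:=\Spec\OO(X)^G.
$$
For reductive $G$ this is a surjection onto an affine variety. For other groups $Z$ need not be of finite type and $\pi$ need not be onto. One then wants to know how much of the geometry of varieties survives in $Z$, and which part of $Z$ is reached by $\pi$.

By work of \name{Nagata} \cite{Na} and \name{Winkelmann} \cite{Wi}, the rings $\OO(X)^G$ are exactly the rings of regular functions on normal quasi-affine varieties. \name{Derksen} and \name{Kemper} \cite{DeKe} introduced the finite generation ideal, whose non-vanishing locus is the largest open subset $Z_{\alg}\subset Z$ that is locally of finite type. Our starting point is the main theorem of \name{Dufresne} and \name{Kraft} \cite[Theorem~4.3]{DuKr}. Its assertions about $Z$ itself are that $Z\setminus Z_{\alg}$ and $\overline{Z\setminus\pi(X)}$ have codimension at least two, and that the \emph{dimension formula}
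$$
\dim C+\codim_Z C=\dim Z
$$
holds for $C=\overline{\pi(A)}$, where $A\subset X$ is closed and irreducible. This leaves three questions. How large can $Z\setminus Z_{\alg}$ be? Which subsets of $Z$ occur as $\pi(X)$? Does the dimension formula hold for all irreducible closed subsets of $Z$?

Theorem~\ref{main.thm} answers all three. The \emph{dimension} of $Z\setminus Z_{\alg}$ is at most $\dim Z-3$. The images of quotient morphisms are characterized by three intrinsic conditions, the main one being that each of their points is a limit of a curve in the smooth part of $Z_{\alg}$. Finally, the dimension formula can fail, and the \emph{codimension} of $Z\setminus Z_{\alg}$ can be two even if this set is a single point.

Here is the smallest of our examples. Let $t_1,t_2,t_3$ be variables, put $t_{i+3}:=1-t_i$, and read indices modulo $6$. Let $\nu_k$ be the monomial valuation with weights $(4,3,-1)$ in $(t_{k-2},t_{k-1},t_k)$, and set
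$$
R:=\{f\in\kk[t_1^{\pm1},\dots,t_6^{\pm1}]\mid \nu_1(f),\dots,\nu_6(f)\geq0\},\qquad Z:=\Spec R.
$$
We will see the following in section~\ref{example.sec}.
{\it
\begin{enumerate}
\item $Z$ is the quotient of a smooth affine fourfold by a free action of $\Ga$.
\item $Z$ is the union of a smooth rational threefold and one closed point $\mm$.
\item The point $\mm$ lies on surfaces of $Z$, but on no curve. Its codimension is two.
\item A morphism from an irreducible variety to $Z$ which takes the value $\mm$ is constant. So no presentation of $Z$ as a quotient has a surjective quotient morphism.
\item The quotient $Z\times Z$ is not catenary.
\end{enumerate}
}
For arbitrary subalgebras of affine domains the dimension formula is easy to violate, for instance by the monomial algebra of a half-plane with irrational slope. To our knowledge no such example was known among rings of invariants. In \name{Roberts}' example, by contrast, the quotient has dimension $6$ and the non-algebraic locus is an $\Aff^3$ of codimension $3$, see \cite[section~9]{DuKr}.

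The bound on the dimension is a localization of \name{Zariski}'s finiteness theorem \cite{Za}. The description of the images combines a deformation argument with \name{Jouanolou}'s device \cite{Jo}. Most of the work goes into the examples. They are modelled on cusp singularities of surfaces \cite{Hi,NeWa}, with the quadratic unit replaced by a unit of degree $n$, and they are controlled by a relative form of a nefness criterion of \name{Gibney} and \name{Maclagan} \cite{GiMa}. In section~\ref{rep.sec} we pass to linear representations. Before all this, section~\ref{small.sec} illustrates the notions on a classical quotient, which also shows that part (b) of \cite[Theorem~4.3]{DuKr} does not hold as stated. Our proofs do not use that theorem.

\section{Setting and Notation}\label{setup.sec}
\subsection*{Quotients}
The base field $\kk$ is algebraically closed, of any characteristic unless we say otherwise. A \emph{variety} is a reduced separated $\kk$-scheme of finite type, and points need not be closed. Let an algebraic group $G$ act on an irreducible normal affine variety $X$. We write
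$$
R:=\OO(X)^G,\qquad Z:=\Spec R,\qquad K:=Q(R),\qquad n:=\tdeg_\kk K,
$$
so that $R=K\cap\OO(X)$. The \emph{algebraic locus} $Z_{\alg}$ is the union of the open subschemes of $Z$ which are varieties. For $z\in Z$ let $\hgt z$ be the height of the corresponding prime ideal, $\kappa(z)$ the residue field, and $\delta(z):=\tdeg_\kk\kappa(z)$. A proper specialization lowers $\delta$, and therefore
\begin{equation}\label{ineq.eq}
\dim\overline{\{z\}}\leq\delta(z)\qquad\text{and}\qquad \hgt z+\delta(z)\leq n.
\end{equation}
We use three known results.

\begin{prop}[{\cite[Theorem~2, Lemmas~1, 2 and~6]{Wi}}]\label{Wi.prop}
The ring $R$ is a \name{Krull} domain, and $\pi(X)$ contains all points of height $\leq1$. There is a normal quasi-affine variety $U$ with $\OO(U)=R$.
\end{prop}

For any such $U$ the canonical map $U\to Z$ is an open immersion, so $\dim Z=n$. Moreover, $U$ contains all points of height one, because a defining family of valuations of a \name{Krull} domain includes all essential valuations.

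\begin{prop}[{\cite[Proposition~2.7]{DeKe}}]\label{sub.prop}
If $B$ is a subalgebra of a finitely generated $\kk$-domain, then $B_f$ is finitely generated for some non-zero $f\in B$.
\end{prop}

\begin{prop}[{\cite{Za}, \cite[Chapter~V]{Na}}]\label{Za.prop}
Let $A$ be a normal domain of finite type over a field $F$, and let $F\subset L\subset Q(A)$ be a field with $\tdeg_FL\leq2$. Then $A\cap L$ is of finite type over $F$.
\end{prop}

\subsection*{Valuations}
All valuations are trivial on $\kk$. For a valuation of a function field $L$, \name{Abhyankar}'s inequality says that the rational rank and the transcendence degree of the residue field add up to at most $\tdeg_\kk L$. The valuation is \emph{divisorial} if its residue field has transcendence degree $\tdeg_\kk L-1$. This property passes to extensions to a finite field extension, and to non-trivial restrictions to a subfield. Each non-generic point of an irreducible variety is the center of a divisorial valuation. Conversely, the center of a divisorial valuation on a projective model becomes a divisor after the successive centers have been blown up finitely often \cite[Lemma~2.45]{KoMo}.

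\section{A Small Example}\label{small.sec}
Let $s\in\Ga$ act on $X=\Aff^4$ by $(a,b,p,q)\mapsto(a,b,p+sa,q+sb)$. The invariants are generated by $a$, $b$ and $t:=aq-bp$, so $Z=\Aff^3$ and
$$
\pi(X)=\{(a,b)\neq(0,0)\}\cup\{0\}.
$$
Since $\Aff^3$ is also its own quotient by the trivial group, the image of the quotient morphism is not determined by $Z$. It is therefore natural to fix $Z$ and to ask for all possible images.

Now consider $\varphi:=(a,b,at,bt)$, a dominant morphism from $X$ to a normal quadric cone $Y\subset\Aff^4$. The induced map $\bar\varphi\colon Z\to Y$ is injective on $\pi(X)$, so $\varphi$ is a separating morphism in the sense of \cite{DuKr}. The set $\pi(X)\cap\{t=1\}$ is closed in $\pi(X)$. Its image $\{(a,b,a,b)\mid(a,b)\neq(0,0)\}$ is not closed in $\varphi(X)$, since $0\in\varphi(X)$. Thus the bijection $\pi(X)\to\varphi(X)$ is not a homeomorphism, contrary to \cite[Theorem~4.3(b)]{DuKr}. For this reason we study $\pi(X)$ inside $Z$ and not through a separating morphism.

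\section{Images of Quotient Morphisms}\label{main.sec}
\subsection*{Accessible points}
\begin{defn}
A point $z\in Z$ is \emph{accessible} if it lies in the closure of a smooth point $\eta$ of $Z_{\alg}$ with $\delta(\eta)\leq\delta(z)+1$. A subset of $Z$ is \emph{piecewise algebraic} if it is a finite union of locally closed subsets which, with their reduced structure, are varieties.
\end{defn}

For $n\geq1$, a $\kk$-rational point is thus accessible exactly if it is a limit of a curve in the smooth part of $Z_{\alg}$. By a \emph{quotient morphism to $Z$} we mean the quotient morphism of any action of an algebraic group $G'$ on an irreducible normal affine variety $X'$, followed by an isomorphism $X'\quot G'\simeq Z$.

\subsection*{Main results}
\begin{thm}\label{main.thm}
Let $Z=X\quot G$ be the quotient of an irreducible normal affine variety by an algebraic group, and put $n=\dim Z$.
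\begin{enumerate}
\item Every point $z$ with $\delta(z)\geq n-2$ lies in $Z_{\alg}$. In particular,
$$
\dim(Z\setminus Z_{\alg})\leq n-3.
$$
\item If $z$ is accessible, then $\dim\overline{\{z\}}=\delta(z)=n-\hgt z$. Hence accessible points outside $Z_{\alg}$ have height at least three.
\item A subset $S\subset Z$ is the image of a quotient morphism to $Z$ if and only if it is piecewise algebraic, contains all points of height $\leq1$, and consists of accessible points. In that case the group can be chosen to be a vector group.
\end{enumerate}
These statements are sharp in the following sense.
\begin{enumerate}\setcounter{enumi}{3}
\item For every $n\geq3$ there is a free $\Ga$-action on a smooth affine variety $X$ of dimension $n+1$ such that $Z=\pi(X)\sqcup\{\mm\}$, where $\pi(X)=Z_{\alg}$ is a smooth rational variety of dimension $n$ and $\mm$ is a $\kk$-rational point of height two. Every morphism from an irreducible variety to $Z$ which takes the value $\mm$ is constant.
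\end{enumerate}
\end{thm}

Parts (a)--(c) are proved in this section. Part (d) and the next two corollaries are proved in section~\ref{example.sec}.

\begin{cor}\label{catenary.cor}
There is an action of $\Ga^2$ on a smooth affine variety whose ring of invariants is not catenary.
\end{cor}

\begin{cor}\label{triples.cor}
Let $\Char\kk=0$. There is a quotient $Z$ of dimension $n$ with an irreducible closed subset $C\subset Z\setminus Z_{\alg}$ such that $\dim C=d$ and $\codim_ZC=c$ if and only if
$$
c\geq2,\qquad 0\leq d\leq n-3,\qquad c+d\leq n.
$$
\end{cor}

\begin{rem}
Over an uncountable field $Z$ is a \name{Jacobson} scheme \cite[section~2]{DuKr}. By (a), the same holds over countable fields if $n\leq3$, since then all points outside $Z_{\alg}$ are $\kk$-rational. We do not know whether it holds in general.
\end{rem}

\subsection*{Proof of Theorem~\ref{main.thm}(a)--(c)}
We begin with three lemmas. Call $W$ a \emph{model over $Z$} if it is a normal quasi-projective variety with function field $K$ and $R\subset\OO(W)$. It comes with a morphism $f_W\colon W\to Z$.

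\begin{lem}\label{add.lem}
Let $W$ be a model over $Z$, and let $z\notin f_W(W)$ be the center of a divisorial valuation $v$ of $K$. Then $W$ is open in a model $W'$ over $Z$ such that $E:=W'\setminus W$ is a prime divisor whose generic point is mapped to $z$.
\end{lem}
\begin{proof}
The center of $v$ on a projective completion of $W$ lies outside $W$, since otherwise $z\in f_W(W)$. Blowing up the successive centers and normalizing, we get a normal projective completion on which $v$ is the order along a component of the boundary. Remove all other components of the boundary to obtain $W'$. The elements of $R$ have no poles on $W'$, so they are regular.
\end{proof}

\begin{lem}\label{access.lem}
A non-generic point $z\in Z$ is accessible if and only if it is the center of a divisorial valuation of $K$.
\end{lem}
\begin{proof}
Suppose that $z$ is such a center. Choose $h\neq0$ such that $W:=Z_h$ is a smooth variety. We may assume $z\notin W$. Take $W'=W\cup E$ from Lemma~\ref{add.lem}; then $h$ vanishes on $E$. Let $x$ be a closed point of the fiber of $E$ over $z$, so that $\tdeg_\kk\kappa(x)=\delta(z)$. Extend $h$ to a system of parameters $h,g_2,\dots,g_c$ of $\OO_{W',x}$. A minimal prime over $(g_2,\dots,g_c)$ is a point $\eta\in W$ with $\delta(\eta)=\delta(z)+1$ which specializes to $z$.

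Conversely, let $\eta$ be as in the definition. The case $\eta=z$ is clear, so let $\delta(\eta)=\delta(z)+1$. The idea is to move $\eta$ in all directions without moving $z$. Choose a smooth open subvariety $U\subset Z$ containing $\eta$ and all points of height one. Choose $b_1,\dots,b_n,h\in R$ such that $\eta\in Z_h\subset U$ and $b\colon Z_h\to\Aff^n$ is \'etale. For $N\geq0$ there is a unique $\kk$-algebra homomorphism
$$
\tau_N\colon K\to K[\![T_1,\dots,T_n]\!],\qquad b_i\mapsto b_i+h^NT_i,
$$
which is the identity modulo $(T)$. It maps $R_h$ into $R_h[\![T]\!]$.

We claim that $\tau_N(R)\subset R[\![T]\!]$ for large $N$. As $R$ is a \name{Krull} domain, it suffices to prove $\tau_N(R_\qq)\subset R_\qq[\![T]\!]$ for each of the finitely many primes $\qq\ni h$ of height one. This is the argument of \name{Eisenstein}'s theorem on algebraic power series. Let $\tau'\colon R_\qq\to R_\qq[\![Y_1,\dots,Y_n]\!]$ be the \name{Taylor} expansion in \'etale coordinates at $\qq\in U$. Write $\tau'(b)=b+JY+H(Y)$ with $H$ of order $\geq2$. Then $j:=\det J\neq0$, and $h^N\in j^2R_\qq$ for large $N$. With $Y=jY'$, the equation $JY+H(Y)=h^NT$ becomes
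$$
Y'=\adj(J)\bigl(j^{-2}h^NT-j^{-2}H(jY')\bigr).
$$
Its coefficients lie in $R_\qq$, so iteration gives a solution with entries in $(T)R_\qq[\![T]\!]$. Substituting it into $\tau'$ yields $\tau_N$, by uniqueness. This proves the claim.

Let $O\subset\kappa(\eta)$ be a valuation ring dominating the local ring of $\overline{\{\eta\}}$ at $z$. It is divisorial because $\delta(z)=\delta(\eta)-1$; let $s$ be a uniformizer. From $\tau_N$ we obtain a homomorphism $\iota\colon R\to O[\![T]\!]$. It is injective on $\kk[b]$ because $h(\eta)\neq0$, hence injective on $R$. Let $v$ be the order valuation of the regular local ring $O[\![T]\!]$. Then $v(\iota(g))>0$ if and only if $g(z)=0$, so $v\circ\iota$ has center $z$. On $\kappa(\eta)(T)$ the valuation $v$ is divisorial, since the residues of the $T_i/s$ are algebraically independent over $O/(s)$. The field $\iota(K)$ lies in a finite extension of $\kappa(\eta)(T)$, because $K$ is finite over $\kk(b)$. Hence $v\circ\iota$ is divisorial.
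\end{proof}

\begin{lem}\label{image.lem}
If $f\colon W\to Z$ is a dominant morphism from an irreducible variety, then $f(W)$ is piecewise algebraic and consists of accessible points. In particular, all points of $Z_{\alg}$ are accessible.
\end{lem}
\begin{proof}
Let $A\subset W$ be an irreducible affine locally closed subvariety. By Proposition~\ref{sub.prop}, a dense open subset of $A$ is mapped into an open subvariety of $\overline{f(A)}$, where its image is constructible. Noetherian induction on $W$ gives the first claim. If $f(x)$ is not the generic point, take a divisorial valuation of $\kk(W)$ centered at $x$. Its restriction to $K$ has center $f(x)$, so it is non-trivial and divisorial. Now apply Lemma~\ref{access.lem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}(a)--(c)]
(a) Choose elements $b_i\in R$ whose residues form a transcendence basis of $\kappa(z)$. Put $F:=\kk(b)$ and denote localization at $\kk[b]\setminus\{0\}$ by an index $F$. By Proposition~\ref{Za.prop}, $R_F=K\cap\OO(X)_F$ is of finite type over $F$. Let $U$ be as in Proposition~\ref{Wi.prop}. We can find a normal finitely generated subalgebra $\kk[b]\subset B\subset R$ such that $B_F=R_F$ and $U\to Y:=\Spec B$ is an open immersion. If $y\in Y$ is the image of $z$, then $B_y=R_z$.

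Let $H$ be the union of the components of $Y\setminus U$ of codimension one, so that $R=\OO(Y\setminus H)$. A component of $H$ through $y$ would give a prime of height one of $B_y=R_z$, hence a point of height one of $Z$ outside $U$. There is no such point. Therefore $y\in Y_g\subset Y\setminus H$ for some $g\in B$, and $R_g=B_g$ is finitely generated.

(b) Let $\eta$ be as in the definition. Since $\eta\in Z_{\alg}$, we have $\hgt\eta=n-\delta(\eta)$. If $\eta\neq z$, then $\hgt z\geq\hgt\eta+1=n-\delta(z)$, and equality holds by \eqref{ineq.eq}. By Lemmas~\ref{add.lem} and~\ref{access.lem}, $z$ is in the image of a model over $Z$. By Lemma~\ref{image.lem}, a dense open subset of $\overline{\{z\}}$ is then a variety, so $\dim\overline{\{z\}}=\delta(z)$. The last assertion follows from (a).

(c) The conditions are necessary by Proposition~\ref{Wi.prop} and Lemma~\ref{image.lem}. Assume that $S$ satisfies them. We first construct a model $W$ over $Z$ with image $S$. The piece of $S$ containing the generic point is open, so we can start with a model $W=Z_h\subset S$. Suppose that $f_W(W)\subsetneq S$. The difference is piecewise algebraic, so $\delta$ attains its maximum on it at finitely many points. Let $z$ be one of them and take $W'=W\cup E$ from Lemmas~\ref{add.lem} and~\ref{access.lem}. As $S$ contains a dense open subset of $\overline{\{z\}}$, we get $f_{W'}(W')\subset S$ after removing a proper closed subset of $E$. This step lowers either the maximum of $\delta$ on the difference or the number of points attaining it. After finitely many steps, $f_W(W)=S$.

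For every prime $\qq$ of height one, some local ring of $W$ dominates the valuation ring $R_\qq$ and hence equals it. Thus $\OO(W)\subset\bigcap_\qq R_\qq=R$, and so $\OO(W)=R$.

Since $W$ is quasi-projective, there is a torsor $X'\to W$ under a vector bundle such that $X'$ is affine \cite[Lemme~1.5]{Jo}. Let $s_1,\dots,s_r$ be rational sections of this bundle which form a basis at the generic point. Every prime divisor of $W$ lies in the zero set of a non-zero element of $R$, because $Q(R)=K$. After multiplication by such elements the $s_i$ are regular, and translation by them defines an action of $\Ga^r$ on $X'$. Over a dense open subset $W_0\subset W$ we have $X'|_{W_0}\simeq W_0\times\Ga^r$. So every invariant comes from a rational function on $W$, and this function is regular because $X'\to W$ is locally trivial. Hence $X'\to W\to Z$ is a quotient morphism with image $S$.
\end{proof}

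\section{A Quotient with an Inaccessible Point}\label{example.sec}
We construct a smooth quasi-affine variety $U$ of dimension $n\geq3$ and study the valuations which are non-negative on $\OO(U)$ but have no center on $U$. Such valuations exist (Proposition~\ref{exist.prop}), and all of them have rational rank at least $n-1$ (Proposition~\ref{rank.prop}).

\subsection*{A linear recurrence}
Fix integers $a_1,\dots,a_{n-1}\geq3$ such that
$$
P(x):=x^n-a_{n-1}x^{n-1}-\dots-a_1x+1
$$
is irreducible and $\QQ[x]/(P)$ has no subfields besides $\QQ$ and itself. For $n=3$ one can take $(a_1,a_2)=(3,4)$. In general, choose the $a_j$ modulo $6$ so that $P$ is irreducible modulo $2$ and has an irreducible factor of degree $n-1$ modulo $3$. (The remaining linear factor serves to adjust the constant term.) The \name{Galois} group is then doubly transitive, hence primitive.

For a polynomial $q=\sum q_jx^j$ and a sequence $u=(u_i)_{i\in\ZZ}$ put $(q*u)_i:=\sum_jq_ju_{i+j}$. A \emph{solution} is a real sequence with $P*u=0$. It is determined by any $n$ consecutive terms, and $u_i=\sum_\theta c_\theta\theta^i$, where $\theta$ runs through the roots of $P$. Let $\Lambda$ be the closed cone of solutions with
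$$
0\leq u_i\leq\min(u_0,u_{2n})\qquad\text{for }0<i<2n.
$$

\begin{lem}\label{roots.lem}
\begin{enumerate}
\item $P$ has real roots $\lambda>1>\mu>0$, and its other roots satisfy $\mu<|\theta|<\lambda$.
\item If $u\in\Lambda\setminus\{0\}$, then $c_\lambda>0$ and $c_\mu>0$.
\item If $u_i=c\lambda^i+c'\mu^i$ with $c,c'>0$, then any $n$ consecutive terms span a $\QQ$-vector space of dimension at least $n-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The roots $\lambda,\mu$ exist because $P(0)>0>P(1)$. Write $P=(x-\lambda)Q$ with $Q=\sum r_jx^j$. Then $r_0=-1/\lambda$ and $r_j=(a_j+r_{j-1})/\lambda>0$ for $1\leq j\leq n-1$. A root $\theta$ of $Q$ satisfies $\sum_{j\geq1}r_j\theta^j=\sum_{j\geq1}r_j\mu^j$. By the triangle inequality, $\theta=\mu$ or $|\theta|>\mu$. The same argument for the reciprocal polynomial of $P$ gives the upper bound.

(b) We have $u_{2n}>0$, since otherwise $u=0$. Therefore
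$$
c_\lambda Q(\lambda)\lambda^{n+1}=(Q*u)_{n+1}\geq u_{2n}-u_{n+1}/\lambda>0,
$$
and $Q(\lambda)>Q(\mu)=0$. For $c_\mu$ use the sequence $(u_{2n-i})$ and the reciprocal polynomial.

(c) Otherwise, after a shift of indices, there are linearly independent $p,q\in\QQ[x]$ of degree $<n$ with $cp(\lambda)+c'p(\mu)=cq(\lambda)+c'q(\mu)=0$. The irrational number $p(\lambda)/q(\lambda)$ generates $\QQ(\lambda)$ and equals $p(\mu)/q(\mu)$. So the embedding $\lambda\mapsto\mu$ of $\QQ(\lambda)$ is the identity, which is absurd.
\end{proof}

We denote by $\Pi$ the plane of solutions spanned by $(\lambda^i)$ and $(\mu^i)$.

\subsection*{The variety}
Let $T=\Gm^{2n}$ have coordinates $t_i$, $i\in\ZZ/2n\ZZ$, and put
$$
V:=\{t\in T\mid t_i+t_{i+n}=1\text{ for all }i\}\simeq(\Aff^1\setminus\{0,1\})^n.
$$
Let $N_\RR$ be the real span of the cocharacters of $T$, and let $d_i$ be the linear form on $N_\RR$ given by $t_i$. No root of $P$ is a root of unity. Hence the equations
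\begin{equation}\label{d.eq}
d_i=-(P*w)_i=\sum_{j=1}^{n-1}a_jw_{i+j}-w_i-w_{i+n}
\end{equation}
define rational linear coordinates $w_i$, $i\in\ZZ/2n\ZZ$, on $N_\RR$. We write points of $N_\RR$ in these coordinates. The dual basis $(e_k)$ satisfies
\begin{equation}\label{e.eq}
d_k(e_k)=d_{k+n}(e_k)=-1,\quad d_{k-j}(e_k)=a_j,\quad d_{k+j}(e_k)=0\qquad(0<j<n).
\end{equation}
Let $\sigma$ be the cone spanned by the $e_k$, let $T_\sigma$ be its affine toric variety, and let $Y\subset T_\sigma$ be the closure of $V$. Choose an integer $r>0$ such that each $rw_i$ is a character $x_i$ of $T$. We define
$$
U:=\{y\in Y\mid\text{at most one }x_i\text{ vanishes at }y\},\qquad R:=\OO(U),\qquad Z:=\Spec R.
$$
Thus $U$ is the part of $Y$ in the toric charts of the rays $\RR_{\geq0}e_k$. The chart of the $k$-th ray has the coordinate $s:=t_k^{-1}$ and the invertible coordinates $y_j:=t_{k-j}t_k^{a_j}$, $t_{k+j}$ $(0<j<n)$ and $t_{k+n}/t_k$. In it, $U$ is given by
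\begin{equation}\label{chart.eq}
t_{k+n}/t_k=s-1,\qquad t_{k+n-j}=1-y_js^{a_j}\qquad(0<j<n).
\end{equation}
So $U$ is a smooth rational quasi-affine variety, and $U\setminus V$ is the disjoint union of the divisors $D_k:=\{x_k=0\}\simeq\Gm^{n-1}$, with coordinates $y_1,\dots,y_{n-1}$. The order $\nu_k$ along $D_k$ is the monomial valuation with weights $(a_{n-1},\dots,a_1,-1)$ in $(t_{k-n+1},\dots,t_{k})$, and
$$
R=\{f\in\OO(V)\mid\nu_k(f)\geq0\text{ for all }k\}.
$$
If $g\in\OO(Y)$ and $Y_g\subset U$, then $R_g=\OO(Y_g)$. Hence $U\subset Z$ is the full inverse image of $U\subset Y$, and $Z\setminus U$ is the set where at least two of the $x_i$ vanish.

\begin{rem}
In terms of suitable roots $z_i=x_i^{1/r}$ the equations of $V$ read
$z_iz_{i+n}=\prod_jz_{i+j}^{a_j}+\prod_jz_{i+n+j}^{a_j}$.
For $n=2$ these are familiar equations of complete intersection cusps, cf.\ \cite{NeWa}. In that case $\Pi$ is the space of all solutions and no irrationality is forced.
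\end{rem}

\subsection*{A cycle of valuations}
\begin{prop}\label{exist.prop}
We have $Z\neq U$.
\end{prop}
\begin{proof}
The solutions in $\Pi$ with $u_0=u_{2n}$ form a line, spanned by some $u_i=c\lambda^i+c'\mu^i$ with $c,c'>0$. Define $\xi^k\in N_\RR$ by $w_{k+i}(\xi^k)=u_i$ for $0\leq i\leq2n$. All coordinates of $\xi^k$ are positive, and $w_k$ is the largest since $u$ is convex. From \eqref{d.eq} and $a_j\geq3$ we get
\begin{equation}\label{xi.eq}
d_i(\xi^k)=0\ \text{ for }k\leq i\leq k+n,\qquad d_i(\xi^k)>0\ \text{ for }k-n<i<k.
\end{equation}
Let $v_k$ be the monomial valuation of $\kk(V)$ with weights $d_i(\xi^k)$ in the variables $t_i$, $k-n<i\leq k$. Then $v_k(t_i)=d_i(\xi^k)$ for all $i$, and so $v_k(x_i)>0$ for all $i$. It suffices to show that the $v_k$ are non-negative on $R$, for their centers then lie in $Z\setminus U$.

Put $\alpha:=1/d_n(\xi^{-1})$, $\beta:=1/d_0(\xi^1)$ and $\zeta:=\alpha\xi^{-1}+\beta\xi^1+e_0$. The coordinates $w_1,\dots,w_{2n-1}$ of $\zeta$ are terms of the solution $u'_i=\alpha u_{i+1}+\beta u_{i-1}$, which lies in $\Pi$. By \eqref{e.eq} and \eqref{xi.eq} we have $d_0(\zeta)=d_n(\zeta)=0$, that is, $u'_0=w_0(\zeta)=u'_{2n}$. Hence
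\begin{equation}\label{balance.eq}
\alpha\xi^{-1}+\beta\xi^1+e_0=\gamma\xi^0
\end{equation}
for some $\gamma$. Adding up all coordinates shows that $\gamma>\alpha+\beta$.

We claim that every non-zero $f\in\OO(V)$ satisfies
\begin{equation}\label{mean.eq}
\alpha v_{-1}(f)+\beta v_1(f)+\nu_0(f)\leq\gamma v_0(f).
\end{equation}
All four valuations vanish on $t_1,\dots,t_{n-1}$. Multiplying $f$ by a monomial in these, we may assume that $f=\sum_mf_m(t_0)\chi^m$, where the $\chi^m$ are \name{Laurent} monomials in $t_{1-n},\dots,t_{-1}$ and $f_m\in\kk[t_0^{\pm1},(1-t_0)^{-1}]$. Note that $v_1$ is trivial on $\kk(t_1)=\kk(t_{1-n})$, and that $t_{-n}=1-t_0$. Writing $\ord_0,\ord_1,\ord_\infty$ for the orders at $t_0=0,1,\infty$, we therefore have
\begin{align*}
\alpha v_{-1}(f)&=\min_m\bigl(\ord_1f_m+\langle m,\alpha\xi^{-1}\rangle\bigr),&
\nu_0(f)&=\min_m\bigl(\ord_\infty f_m+\langle m,e_0\rangle\bigr),\\
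\beta v_1(f)&=\min_m\bigl(\ord_0f_m+\langle m,\beta\xi^1\rangle\bigr),&
v_0(f)&=\min_m\,\langle m,\xi^0\rangle,
\end{align*}
the minima being taken over $f_m\neq0$. Choose $m$ attaining the last minimum. Since $f_m$ has no other poles, $\ord_0f_m+\ord_1f_m+\ord_\infty f_m\leq0$. Together with \eqref{balance.eq} this gives \eqref{mean.eq}.

Now let $f\in R$ be non-zero. By cyclic symmetry we may assume that $v_0(f)=\min_kv_k(f)$. Then \eqref{mean.eq} gives $(\alpha+\beta)v_0(f)\leq\gamma v_0(f)$, and so $v_0(f)\geq0$.
\end{proof}

\subsection*{Constraints on valuations}
Consider the finite union of rational polyhedral cones
$$
\Omega:=\{w\in\sigma\mid\text{for all $i$, the minimum of }d_i(w),\,d_{i+n}(w),\,0\text{ occurs at least twice}\}.
$$
Let $\Delta$ be a subdivision of $\sigma$, and let $W$ be the closure of $V$ in the toric variety $T_\Delta$. It contains $U$ as an open subset. If $W$ meets the orbit $O_\tau$ of a cone $\tau\in\Delta$, then the relative interior of $\tau$ meets $\Omega$. Indeed, a real valuation of $\kk(V)$ centered in $O_\tau$ defines a point of this relative interior, and that point lies in $\Omega$ because $t_i+t_{i+n}=1$.

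Now let $\eta\in U$, and let $v$ be a real valuation of $\kappa(\eta)$ which is non-negative on the image of $R$. If $\eta\in V$, the \emph{weight} of $v$ is the point $w\in\sigma$ with $w_i=v(x_i)/r$. If $\eta\in D_k$, this formula defines $w_i$ for $i\neq k$, and we let $w_k$ be any sufficiently large number. In both cases the center of $v$ on $W$ lies in the orbit of the cone which contains $w$ in its relative interior. Choosing $\Delta$ so that $\Omega$ is a union of cones, we see that $w\in\Omega$.

The next lemma produces elements of $R$ from local data. Its first step is the argument behind the lower bound for the nef cone in \cite{GiMa}.

\begin{lem}\label{nef.lem}
Let $\psi\colon\Omega\to\RR$ be positively homogeneous with $\psi(e_k)=0$ for all $k$. Assume that near each point of $\Omega\setminus\{0\}$ it is the minimum of finitely many rational linear forms. Then $\psi(w)\geq0$ for the weight $w$ of every valuation $v$ as above.
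\end{lem}
\begin{proof}
By homogeneity and compactness, finitely many forms suffice for all local descriptions. We may assume that they are integral. Cut $\sigma$ by finitely many rational hyperplanes $h=0$ to get a fan $\Delta$ such that $\Omega$ is the support of a subfan $\Delta'$, on whose cones $\psi$ is linear. The function $-\sum_h|h|$ is strictly concave with respect to $\Delta$. Since the $e_k$ form a basis, we can add a linear form and rescale to get an integral strictly concave function $\rho$ with $\rho(e_k)=0$ for all $k$. The variety $W$ is projective over $Y$ and contained in $T_{\Delta'}$.

A function $\phi$ on $\Omega$ which is given by an integral form $m_\tau$ on each $\tau\in\Delta'$ defines an invertible subsheaf $L_\phi$ of the sheaf of rational functions on $W$, generated by $\chi^{m_\tau}$ on the chart of $\tau$. If $\phi(e_k)=0$ for all $k$, then $L_\phi|_U=\OO_U$, so the global sections of $L_\phi$ belong to $R$. The sheaf $L_\rho$ is ample.

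We show that $L_\psi$ has non-negative degree on every complete irreducible curve $C\subset W$. Let the generic point of $C$ lie in $O_\tau$. Then $\tau\neq0$, because $W\to Y$ contracts $C$ and is an isomorphism over $V$. Take $p$ in the relative interior of $\tau$, and an integral form $m$ with $m(p)=\psi(p)$ and $m\geq\psi$ near $p$. By linearity, $m\geq\psi$ on every cone of $\Delta'$ containing $\tau$, with equality on $\tau$. The charts of these cones cover $C$. So $\chi^m$ restricts to a non-zero regular section of $L_\psi|_C$.

By \name{Kleiman}'s criterion on the fibers of $W\to Y$, the sheaf $L_{l\psi+\rho}$ is ample over the affine variety $Y$ for each integer $l\geq0$ (see \cite[sections~1.4 and~1.7]{La}). Hence $L_\phi$ is globally generated for a positive multiple $\phi$ of $l\psi+\rho$. Let $x\in O_\tau$ be the center of $v$ on $W$, and let $f\in R$ be a section generating $L_\phi$ at $x$. Then $f=g\chi^{m_\tau}$ with $g$ a unit at $x$. If $\eta\in D_k$, then $e_k\in\tau$ and $m_\tau(e_k)=0$, so $\chi^{m_\tau}$ is a unit at $\eta$ in all cases. Thus
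$$
0\leq v(f)=\langle m_\tau,w\rangle=\phi(w).
$$
So $l\psi(w)+\rho(w)\geq0$ for all $l$, and the lemma follows.
\end{proof}

To construct such functions $\psi$ we unroll $\Omega$ by means of the recurrence. For $k\in\ZZ$ put $\Omega_k:=\{w\in\Omega\mid w_k=\max_iw_i\}$. Let $u^k(w)$ be the solution which agrees with $w$ at the indices $k+1,\dots,k+n$. Its terms are rational linear forms in $w$ which do not involve $w_k$.

\begin{lem}\label{unroll.lem}
Let $p\in\Omega_k\setminus\{0\}$ and $u:=u^k(p)$.
\begin{enumerate}
\item We have $u_i=p_i$ for $k<i<k+2n$, and the minimum of $u_k,u_{k+2n},p_k$ occurs at least twice.
\item The sequence $(u_{k+i})_i$ lies in $\Lambda$.
\item If $w\in\Omega_l$ is close to $p$, then $l$ is congruent modulo $2n$ to some $l'\in\{k-1,k,k+1\}$, and $u^{l'}(w)=u^k(w)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may take $k=0$.

(a) For $0<j<n$ we have $d_{-j}(p)\geq3p_0-2p_0>0$, and therefore $d_{n-j}(p)=0$. The equations $d_1=\dots=d_{n-1}=0$ say that $p_1,\dots,p_{2n-1}$ satisfy the recurrence. It follows that $d_0(p)=u_0-p_0$ and $d_n(p)=u_{2n}-p_0$, which gives the second claim.

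(b) If $p_0\leq\min(u_0,u_{2n})$, this is clear. Otherwise $u_0=u_{2n}$. Suppose that $M:=\max_{0<i<2n}u_i$ exceeds $u_0$. There is an $i$ with $0\leq i\leq n$ such that $M$ is attained strictly between $i$ and $i+n$. The recurrence gives $2M\geq u_i+u_{i+n}\geq3M$. So $M=0$ and $u=0$, contradicting $M>u_0$.

(c) The inequalities $d_{-j}>0$ persist near $p$. Hence $d_1(w)=\dots=d_{n-1}(w)=0$, and $u^0(w)$ agrees with $w$ at $1,\dots,2n-1$. On the other hand, $d_{l-1}(w),\dots,d_{l-n+1}(w)$ are positive. This forces $l\equiv l'$ with $|l'|\leq1$. By (a), the solutions $u^{l'}(w)$ and $u^0(w)$ share at least $2n-2\geq n$ consecutive terms, so they are equal.
\end{proof}

\begin{prop}\label{rank.prop}
Let $\eta\in U$, and let $v$ be a real valuation of $\kappa(\eta)$ which is non-negative on $R$ and has its center in $Z\setminus U$. If its weight $w$ lies in $\Omega_k$, then
$$
u^k(w)_i=c\lambda^i+c'\mu^i\qquad\text{with }c,c'>0.
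$$
In particular, all $x_i$ vanish at the center of $v$, and the numbers $v(x_i)$, $i\neq k$, span a $\QQ$-vector space of dimension at least $n-1$.
\end{prop}
\begin{proof}
Let $q\in\QQ[x]$ satisfy $q(\lambda)>0$ and $q(\mu)>0$. By Lemma~\ref{roots.lem}(a) and (b),
$$
(q*u)_i=\sum_\theta c_\theta q(\theta)\theta^i\longrightarrow+\infty\qquad\text{for }i\to\pm\infty,
$$
uniformly for $u$ in the compact unit sphere of $\Lambda$. So there is a $b$ such that, for all $u\in\Lambda$, the sequence $q*u$ attains its minimum at an index with $|i|\leq b$. Define
$$
\psi(p):=\min_{i\in\ZZ}\,(q*u^l(p))_i\qquad\text{for }p\in\Omega_l.
$$
Replacing $l$ by $l+2n$ only shifts the sequence. By Lemma~\ref{unroll.lem}(b) and (c), $\psi$ is therefore well defined on $\Omega$, and near a non-zero point of $\Omega_l$ it is the minimum of the linear forms $(q*u^l(\cdot))_i$ with $|i-l|\leq b+1$. Moreover $\psi(e_l)=0$, since $u^l(e_l)=0$.

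Put $u:=u^k(w)$. Lemma~\ref{nef.lem} gives $(q*u)_0\geq0$. By continuity this holds for all real $q$ of degree $<n$ with $q(\lambda),q(\mu)\geq0$. Using $\pm q$, we find $(q*u)_0=0$ whenever $q(\lambda)=q(\mu)=0$. This means that $u\in\Pi$. Since the center is not in $U$, at least two coordinates of $w$ are positive, so $u\neq0$. The assertions now follow from Lemma~\ref{unroll.lem}(a), (b) and Lemma~\ref{roots.lem}(b), (c).
\end{proof}

\subsection*{Proof of Theorem~\ref{main.thm}(d) and of the corollaries}
\begin{proof}[Proof of Theorem~\ref{main.thm}(d)]
By Proposition~\ref{exist.prop} there is a point $z\in Z\setminus U$. Among the points $\eta\in U$ which specialize to $z$, choose one with $\delta(\eta)$ minimal. Take a valuation of $\kappa(\eta)$ centered at $z$. It is non-trivial of finite rank; let $v$ be its coarsening of rank one. The center $z'$ of $v$ is a proper specialization of $\eta$ and specializes to $z$. By minimality, $z'\notin U$. Proposition~\ref{rank.prop} and \name{Abhyankar}'s inequality give
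\begin{equation}\label{final.eq}
\delta(\eta)\geq n-1+\delta(z'),
\end{equation}
and all $x_i$ vanish at $z$.

Since $R$ is a \name{Krull} domain, the minimal primes over $x_0R$ have height one and so lie in $U$. Thus $z$ is in the closure of $D_0$, and by \eqref{final.eq} we can take for $\eta$ the generic point of $D_0$. Then $\delta(z')=0$, so $z=z'$ is a $\kk$-rational point.

The weight $w$ of $v$ now lies in $\Omega_0$ for all large $w_0$. By Lemma~\ref{unroll.lem}(a), the solution $u=u^0(w)\in\Pi$ satisfies $u_0=u_{2n}$. This determines $w_1,\dots,w_{2n-1}$, and hence $v(y_1),\dots,v(y_{n-1})$, up to a common positive factor. By \eqref{chart.eq}, each $x_i$ with $i\neq0$ restricts on $D_0$ to a monomial in the $y_j$, up to sign. So the $v(y_j)$ are linearly independent over $\QQ$, by Proposition~\ref{rank.prop}, and therefore they determine $v$. We conclude that $Z\setminus U$ is a single point $\mm$.

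By \eqref{final.eq}, every other point specializing to $\mm$ has height at most one, and the generic point of $D_0$ has height one. Hence $\hgt\mm=2<n$, and $\mm\notin Z_{\alg}$. If a non-constant morphism from an irreducible variety takes the value $\mm$, then so does its restriction to some irreducible curve on which it is non-constant. This gives a point $\eta\in U$ specializing to $\mm$ with $\delta(\eta)\leq1$, contradicting \eqref{final.eq}.

It remains to write $Z$ as a quotient, which we do as in \cite{Wi}. The only common zero of $x_0$ and $x_1$ is $\mm$. So the affine scheme
$$
X:=\{(z,p,q)\in Z\times\Aff^2\mid x_0q-x_1p=1\},
$$
with $a\in\Ga$ acting by $(p,q)\mapsto(p+ax_0,q+ax_1)$, is a principal $\Ga$-bundle over $U$. It is thus a smooth affine variety, with $\OO(X)^{\Ga}=R$ and $\pi(X)=U$.
\end{proof}

The construction of $R$ commutes with extension of the base field. Applying the theorem over an algebraic closure of $F$, and going down along $R\to R\otimes F\to R\otimes\overline F$, we get
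\begin{equation}\label{base.eq}
\hgt(\mm\otimes_\kk F)=2\qquad\text{for every field }F\supset\kk.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{catenary.cor}]
The ring of invariants of $\Ga^2$ on $X\times X$ is $R\otimes R$. The prime $\mm\otimes R$ has height $2$, by \eqref{base.eq} with $F=K$. The prime of the diagonal has height $n$, as one sees on $U\times U$. Both have residue ring $R$. So there are saturated chains of lengths $4$ and $n+2>4$ from $(0)$ to the maximal ideal of $(\mm,\mm)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{triples.cor}]
The inequalities are necessary by Proposition~\ref{Wi.prop}, Theorem~\ref{main.thm}(a) and \eqref{ineq.eq}. Suppose that they hold and that $c+d<n$. Let $Z'=\Spec R$ be our example in dimension $n-c-d+2$. In $Z'\times\Aff^{c+d-2}=\Spec R[\tau]$ take $C=\{\mm\}\times\Aff^d$, with prime ideal $\pp$. The formula $\hgt\pp=\hgt\mm[\tau]+\hgt(\pp/\mm[\tau])$ holds for any prime $\pp$ of a polynomial ring lying over $\mm$ \cite[Theorem~1]{BMRH}. With \eqref{base.eq} it gives $\hgt\pp=c$. As the dimension formula fails for $C$, its generic point is not in $Z_{\alg}$.

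If $c+d=n$, we use \name{Zariski}'s example of a big line bundle $L$ on a smooth projective surface whose section ring $R'$ is not finitely generated \cite[section~2.3.A]{La}. It only requires a non-torsion point on an elliptic curve over $\kk$. The ring $R'$ consists of the functions on the total space of $L^{-1}$, so it is a ring of invariants \cite[Theorems~1 and~2]{Wi}. The vertex $o\in\Spec R'$ is the image of the zero section, and its local ring is not noetherian. Take $C=\{o\}\times\Aff^d\subset\Spec R'\times\Aff^{n-3}$. By faithful flatness the local rings along $C$ are not noetherian. By Lemma~\ref{image.lem} the generic point of $C$ is accessible, so $C$ has codimension $n-d$.
\end{proof}

\section{A Linear Example}\label{rep.sec}
The failure of the dimension formula also occurs in the original setting of \name{Hilbert}'s fourteenth problem. We use a weighted form of \name{Nagata}'s construction (see \cite{Na,Mu}). The idea of linearizing a triangular action at the cost of a larger group goes back to \name{A'Campo-Neuen} \cite{AC}.

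\begin{thm}\label{rep.thm}
Let $\Char\kk=0$ and $n\geq3$. There is a linear representation $M$ of a vector group $G$ such that $M\quot G$ has dimension $3n+1$ and contains a point $z$ with $\hgt z=2$ and $\delta(z)=2n+1$. In particular, the non-algebraic locus of $M\quot G$ has codimension two, and $z$ is not in the image of any quotient morphism to $M\quot G$.
\end{thm}
\begin{proof}
We keep the notation of section~\ref{example.sec}. Let $\ell_*$ be a new variable, put $\ell_i:=\ell_*t_i$ for $i\in\ZZ/2n\ZZ$, and let $A:=\kk[\ell_*,\ell_1,\dots,\ell_n]$ be the coordinate ring of the vector space $E\simeq\kk^{n+1}$. Fix an integer $c>\max_ja_j$. For each $k$ give the coordinates $(\ell_k,\ell_{k-1},\dots,\ell_{k-n+1},\ell_*)$ of $E$ the positive weights
$$
(b_0,\dots,b_n):=(c+1,\,c-a_1,\dots,c-a_{n-1},\,c).
$$
Let $\deg_k$ be the resulting degree on $A$, and let $\epsilon_{k0},\dots,\epsilon_{kn}$ be the dual basis of $E$. For $f\in A$ homogeneous of degree $e$ we have
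\begin{equation}\label{deg.eq}
\deg_kf=ce-\nu_k(f/\ell_*^e).
\end{equation}

Let $M$ have coordinates $p_k$ and $y_{kji}$, where $k\in\ZZ/2n\ZZ$, $0\leq j\leq n$ and $1\leq i\leq b_j$. For each pair $(k,j)$, let the group $1+s\kk[s]/(s^{b_j+1})$ act by multiplication on $p_k+\sum_iy_{kji}s^i$. These actions fix the $p_k$, and they combine to a linear action of the product $\tilde G$ of all these groups. Write
$$
\log\Bigl(1+p_k^{-1}\sum_iy_{kji}s^i\Bigr)\equiv\sum_iL_{kji}s^i\pmod{s^{b_j+1}}.
$$
On the open set $M'$ where all $p_k\neq0$, the $p_k$ and the $L_{kji}$ are coordinates, and $\tilde G$ is the vector group of all translations of the $L_{kji}$. Let $G\subset\tilde G$ be the subgroup fixing
$$
\Phi:=\sum_{k,j}L_{kjb_j}\,\epsilon_{kj}\colon M'\to E.
$$
Then $\Phi^*$ identifies $\OO(M')^G$ with $A[p_k^{\pm1}]$.

The function $L_{kjb_j}$ has a pole of order $b_j$ along $p_k=0$, with leading coefficient $\pm y_{kj1}^{b_j}/b_j$, and it has no other pole. These leading coefficients are algebraically independent. Hence $\Phi^*f$ has a pole of order exactly $\deg_kf$ along $p_k=0$. Scaling $p_k$ and all $y_{kji}$ by a common factor, for one $k$, commutes with $G$ and fixes $\Phi$. It follows that
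$$
\tilde R:=\OO(M)^G=\bigoplus_{m\in\ZZ^{2n}}\{f\in A\mid\deg_kf\leq m_k\text{ for all }k\}\,p^m.
$$
This ring is graded by $\ZZ^{2n+1}$, using $m$ and the ordinary degree of $f$.

For $\ell\in\{\ell_*,\ell_1,\dots,\ell_{2n}\}$ put $\tilde\ell:=\ell\prod_kp_k^{\deg_k\ell}\in\tilde R$. The degrees of these $2n+1$ elements are linearly independent, by \eqref{deg.eq} and because the matrix $(\nu_k(t_i))=(d_i(e_k))$ is invertible. Let $R'$ be obtained from $\tilde R$ by inverting them. Its part of degree zero consists of the fractions $f/g$, where $g$ is a monomial in the $\ell$'s, $f$ is homogeneous of the same degree, and $\deg_kf\leq\deg_kg$ for all $k$. By \eqref{deg.eq}, this part is $R$.

Every homogeneous element of $R'$ has a power in the \name{Laurent} polynomial ring $R[\tilde\ell^{\pm1}]$ in $2n+1$ variables. So $R'$ is integral over this ring, and $\dim M\quot G=3n+1$. By \eqref{base.eq} the prime $\mm[\tilde\ell^{\pm1}]$ has height two. A point $z\in\Spec R'\subset M\quot G$ above it has $\hgt z\leq2$ and $\delta(z)=2n+1$. Since $2n+3<3n+1$, the point $z$ is not accessible. Hence it lies neither in the algebraic locus nor in the image of a quotient morphism, and $\hgt z=2$ by Proposition~\ref{Wi.prop}.
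\end{proof}

For $n=3$, $(a_1,a_2)=(3,4)$ and $c=5$ one obtains a representation of $\Ga^{80}$ of dimension $90$, with a quotient of dimension $10$.

\end{document}
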